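\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
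\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title[Classification of $(k,c)$ representations]{The classification of $(k,c)$ representations and their Kirillov models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Cai, Friedberg, Gourevitch and Kaplan attached to each irreducible generic representation $\tau$ of $\GL_k$ over a local field a representation $\rho_c(\tau)$ of $\GL_{kc}$ with a unique $(k,c)$ model. We prove that $\rho_c(\tau)$ is isomorphic to its model and has an irreducible socle. Conversely, every irreducible representation with a unique $(k,c)$ functional is such a socle, for exactly one $\tau$. Over archimedean fields we also construct a Kirillov model for $\rho_c(\tau)$, and we treat the quaternionic general linear groups as well.
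\end{abstract}
\maketitle

\section*{Introduction}

Once a model is known to be unique, two questions remain: which representations have it, and how much of a representation it retains. For Whittaker models of $\GL_k$ the answers are classical. The irreducible representations with a unique Whittaker functional are the generic ones. By a theorem of Jacquet and Shalika \cite{JS}, a standard module embeds in its Whittaker model, and even in its Kirillov model.

We answer both questions for the $(k,c)$ models of the generalized doubling method \cite{CFGK19}, over a local field $F$ of characteristic zero. Our starting point is \cite[Theorem~4]{CFGK}, which says that for irreducible generic $\tau$ the representation $\rho_c(\tau)$ is of type $(k,c)$. This representation can be reducible, and its model is a priori only a quotient of it. Our main result, Theorem~\ref{thm:main}, shows that the model is all of $\rho_c(\tau)$. It also shows that passing to the socle of $\rho_c(\tau)$ gives a bijection
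\[
\left\{\begin{array}{c}\text{irreducible generic}\\ \text{representations of }\GL_k(F)\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{irreducible representations of }\GL_{kc}(F)\\ \text{with a unique $(k,c)$ functional}\end{array}\right\}.
\]
No vanishing condition on larger nilpotent orbits is imposed on the right; it turns out to be automatic. For archimedean $F$, Theorem~\ref{thm:kirillov} adds that a function in the model is determined by its restriction to $\GL_{(k-1)c}$, and that all compactly supported restrictions occur.

The substance of these results is archimedean. Over $p$-adic fields the irreducible representations of type $(k,c)$ can be read off from \cite{Z,MW}. They were studied by Lapid and Mao \cite{LM}, who also constructed their Kirillov models, and we only add two short arguments in that case. Over $\R$ and $\C$ the wave-front set no longer decides uniqueness, as finite dimensional representations already show. Uniqueness was known for the unitary and the monomial representations attached to the orbit $(k^c)$ (\cite[Corollary~G]{GGS}, building on \cite{AGS}), and for $\rho_c(\tau)$. For a discrete series $\tau$ of $\GL_2(\R)$, Sahi and Stein \cite{SS} realized $\rho_c(\tau)$ in a space of functions on matrices.

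Our proofs also apply to $\GL_{kc}(\HH)$, where the parametrization is by infinitesimal characters. For unitary generic $\tau$ the corresponding representations were introduced by Cai \cite{Cai}. He obtained their uniqueness at real places for local components of global representations, in general under a hypothesis on Kirillov models. No such assumptions are needed here.

\section{Preliminaries}

\subsection{Notation}
Throughout, either $D=F$, or $F=\R$ and $D=\HH$. We write $\det$ and $\tr$ for the reduced norm and trace, and put $\nu=|\det|_F$. Fix $c\geq1$ and let $A=\Mat_c(D)$. Let $m$ be the degree of $A$, so that $m=c$ if $D=F$ and $m=2c$ if $D=\HH$. Put
\[
G_k=\GL_k(A)=\GL_{kc}(D),\qquad n=km.
\]
Let $P=M\ltimes V$ be the group of upper triangular matrices in $\GL_k(A)$, with $M$ diagonal and $V$ unipotent. For $x\in A$ put $x^{\triangle}=\diag(x,\ldots,x)$. Let $Q_k<\GL_k(A)$ consist of the matrices with last row $(0,\ldots,0,I_c)$. It is the semidirect product of $G_{k-1}$ and the group of matrices $u(x)=\left(\begin{smallmatrix}I&x\\&I_c\end{smallmatrix}\right)$, $x\in A^{k-1}$. The row vector $y_0=(0,\ldots,0,I_c)\in A^{k-1}$ has stabilizer $Q_{k-1}$ in $G_{k-1}$, and its orbit is open and of full measure.

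Unless we say otherwise, representations are smooth and of finite length. Over archimedean fields they are Casselman--Wallach representations, and functionals are continuous. Normalized parabolic induction is denoted by $\times$. A constituent is an irreducible subquotient.

Fix a nontrivial unitary character $\psi$ of $F$, and put $\psi(v)=\psi(\sum_i\tr v_{i,i+1})$ for $v\in V$. The space of $(k,c)$ functionals on a representation $\pi$ of $G_k$ is
\[
\Wh(\pi)=\Hom_V(\pi,\psi).
\]
The functor $\Wh$ is left exact, and $(A^*)^{\triangle}$ acts on $\Wh(\pi)$.

\subsection{Annihilator varieties}
Assume that $F$ is archimedean. We denote the complexified Lie algebras of $G_k$, $Q_k$ and $V$ by $\fg_k$, $\fq_k$ and $\mathfrak v$. Thus $\fg_k$ is $\gl_n(\C)$ if $F=\R$, and the sum of two copies of it if $F=\C$. The letter $E$ always stands for a finite dimensional algebraic representation of $G_k$, viewed as a real group.

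The annihilator variety $\cV(\pi)$ of an irreducible representation is the closure of a nilpotent orbit, and so is given by a partition of $n$ (the same in both factors if $F=\C$). We call $\pi$ \emph{large} if this partition is $(k^m)$, and \emph{small} if it is strictly dominated by $(k^m)$. We need the following facts.
\begin{enumerate}
\item[(A1)] One has $\cV(\pi\otimes E)=\cV(\pi)$. For irreducible $\pi_1$ and $\pi_2$, the variety $\cV(\pi_1\times\pi_2)$ is given by the termwise sum of their partitions (see \cite[\S~2]{AGS}).
\item[(A2)] If $\pi$ has a nonzero generalized Whittaker functional attached to a nilpotent element, then this element lies in $\cV(\pi)$ (\cite{Mat}). In particular $\Wh(\pi)=0$ for small $\pi$.
\end{enumerate}
For a $k$-tuple $\chi$ of quasi-characters of $F^*$, put $I(\chi)=\chi_1\circ\det\times\ldots\times\chi_k\circ\det$. This is a representation of $G_k$ induced from $P$.
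\begin{enumerate}
\item[(A3)] Counted with multiplicity, $I(\chi)$ has exactly one large constituent $\Sigma(\chi)$, and its other constituents are small. Moreover $\dim\Wh(I(\chi))\leq1$.
\end{enumerate}
For $D=F$, (A3) follows from (A1) and \cite[Corollary~G]{GGS}. Let $D=\HH$. The bound on $\Wh$ is Wallach's multiplicity one theorem \cite{W2} for very nice parabolic subgroups; note that $P$ has the same complexification as in the split case. Next, $P$ acts transitively on the elements of type $(k^c)$ in $\Lie V$ and contains their centralizers. By the induction formula of \cite{Bar}, the wave-front cycle of $I(\chi)$ is therefore the orbit $(k^c)$ with coefficient $1$. By \cite{SV}, each large constituent contributes a positive integer to this coefficient.

Since $\times$ is commutative in the Grothendieck group, $\Sigma(\chi)$ does not depend on the order of the $\chi_i$.

\section{Representations of type $(k,c)$}

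\subsection{The representation $\rho_c(\tau)$}
As in \cite{CFGK,Cai}, a representation $\pi$ of $G_k$ is \emph{of type $(k,c)$} if $\dim\Wh(\pi)=1$, and its generalized Whittaker functionals vanish for every partition of $kc$ which is not dominated by $(k^c)$. Its model $W_{\psi}(\pi)$ then consists of the functions $W_{\xi}(g)=\lambda(g\xi)$, where $0\neq\lambda\in\Wh(\pi)$.

Let $\delta$ be a unitary square-integrable representation of $\GL_l(F)$. If $D=F$, let $\rho_c(\delta)$ be the Speh representation, that is, the Langlands quotient of $\nu^{(c-1)/2}\delta\times\ldots\times\nu^{(1-c)/2}\delta$. If $D=\HH$, let $\rho_c(\delta)$ be the Jacquet--Langlands transfer \cite{BR} of the Speh representation of $\GL_{2cl}(\R)$ attached to $\delta$. In both cases this is an irreducible unitary representation of $G_l$.

Any irreducible representation $\tau$ of $\GL_k(F)$ is the Langlands quotient of a product $\nu^{s_1}\delta_1\times\ldots\times\nu^{s_t}\delta_t$, with $\delta_i$ as above and real $s_1\geq\ldots\geq s_t$. Put
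\begin{equation}\label{eq:rho}
\rho_c(\tau)=\nu^{s_1}\rho_c(\delta_1)\times\ldots\times\nu^{s_t}\rho_c(\delta_t).
\end{equation}
For generic $\tau$ and $D=F$ this is the representation of \cite[\S~2.2]{CFGK}. We will use the following consequence of the classification of the unitary dual.
\begin{enumerate}
\item[(U)] If $|s_i-s_j|<1$ for all $i,j$, then \eqref{eq:rho} is irreducible, in any order of the factors.
\end{enumerate}
Indeed, after a twist $|s_i|<1/2$ for all $i$. The product of \eqref{eq:rho} with all the $\nu^{-s_i}\rho_c(\delta_i)$ is then unitary and irreducible (\cite{T1,V}; for $\HH$ see \cite[\S~1]{BR}).

\subsection{The main results}
\begin{theorem}\label{thm:main}
Let $k,c\geq1$.
\begin{enumerate}
\item For every irreducible representation $\tau$ of $\GL_k(F)$, $\rho_c(\tau)$ has a unique irreducible subrepresentation $\Sigma_c(\tau)$. Both $\rho_c(\tau)$ and $\Sigma_c(\tau)$ are of type $(k,c)$, and the map $\rho_c(\tau)\to W_{\psi}(\rho_c(\tau))$ is an isomorphism.
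\item For an irreducible representation $\pi$ of $\GL_{kc}(D)$ the following are equivalent:
\begin{enumerate}
\item $\dim\Wh(\pi)=1$;
\item $\pi$ is of type $(k,c)$;
\item $\pi\cong\Sigma_c(\tau)$ for an irreducible generic representation $\tau$ of $\GL_k(F)$.
\end{enumerate}
\item Let $\tau$ and $\tau'$ be irreducible and generic. If $D=F$, then $\Sigma_c(\tau)\cong\Sigma_c(\tau')$ if and only if $\tau\cong\tau'$. If $D=\HH$, then $\Sigma_c(\tau)\cong\Sigma_c(\tau')$ if and only if $\tau$ and $\tau'$ have the same infinitesimal character.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:kirillov}
Let $F$ be archimedean and let $\tau$ be an irreducible representation of $\GL_k(F)$. The map $\xi\mapsto W_{\xi}|_{Q_k}$ is injective on $\rho_c(\tau)$, and the image of $\Sigma_c(\tau)$ contains $C_c^{\infty}(V\backslash Q_k,\psi)$.
\end{theorem}

\begin{example}
Let $D=F\neq\C$, $k=c=2$ and $\tau=\nu\times\nu^{-1}$, which is irreducible and generic. Then $\rho_2(\tau)$ is induced from the square root of the modulus character of $P$, so it has the trivial representation as a quotient. Thus one cannot replace $\Sigma_c(\tau)$ by $\rho_c(\tau)$ in Theorem~\ref{thm:main}(2).
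\end{example}

From now until \S~\ref{sec:padic}, $F$ is archimedean.

\section{Realizations of $(k,c)$ functionals}

Call a representation $\pi$ of $G_k$ \emph{separated} if for each $\xi\neq0$ there are $\lambda\in\Wh(\pi)$ and $q\in Q_k$ such that $\lambda(q\xi)\neq0$. This property passes to subrepresentations.

\subsection{Degenerate principal series}
Write $|\chi_i|=|\ |_F^{e_i}$. We say that $\chi$ is dominant if $e_1\geq\ldots\geq e_k$. The use of the Fourier transform in the next proof is modeled on \cite{JS}.

\begin{proposition}\label{prop:sep}
If $\chi$ is dominant, then $I(\chi)$ is separated.
\end{proposition}
\begin{proof}
Let $\cH$ be the completion of $I(\chi)$ for the $L^2$-norm on the standard maximal compact subgroup $K$. Let $\cH^{\infty}$ be the Fr\'echet space of vectors in $\cH$ which are smooth under $Q_k$. It contains $I(\chi)$, and the inclusion is continuous. By induction on $k$, we construct a continuous $(V,\psi)$-equivariant functional $\lambda$ on $\cH^{\infty}$ whose $Q_k$-translates have no common kernel. The case $k=1$ is trivial.

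Let $k>1$. A twist does not affect the assertion, so assume $e_1=0$. Let $\cH'$ and $\lambda'$ be the objects attached to $(\chi_2,\ldots,\chi_k)$. We regard $\cH$ as induced from $\chi_1\circ\det\otimes\cH'$, and for $f\in\cH$ define a function with values in $\cH'$ by
\[
\phi_f(x)=f\left(\left(\begin{smallmatrix}0&I_c\\I&x\end{smallmatrix}\right)\right),\qquad x\in A^{k-1}.
\]
We claim that $f\mapsto\phi_f$ is a bounded injection of $\cH$ into $L^2(A^{k-1},\cH')$.

Write $\left(\begin{smallmatrix}0&I_c\\I&x\end{smallmatrix}\right)=\left(\begin{smallmatrix}a&*\\0&b\end{smallmatrix}\right)\kappa(x)$ with $a\in G_1$, $b\in G_{k-1}$ and $\kappa(x)\in K$. Then $bb^*=I+xx^*$, so $b^{-1}$ is a contraction. In the compact picture of $\cH'$, the element $b$ acts by a unitary operator followed by multiplication by the function $\kappa\mapsto\prod_{i\geq2}\nu(b_i)^{e_i}$. Here the $b_i\in A^*$ are the diagonal entries of the triangular factor in the Iwasawa decomposition of $\kappa b$. The inverse of that factor is a contraction, hence so is each $b_i^{-1}$, and $\nu(b_i)\geq1$. Since $e_i\leq0$, the norm of $b$ on $\cH'$ is at most $1$. Therefore
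\[
\int\|\phi_f(x)\|^2\,dx\leq\int\nu(a)^{(k-1)m}\nu(b)^{-m}\|f(\kappa(x))\|^2\,dx=C\int_K\|f(\kappa)\|^2\,d\kappa
\]
for a constant $C$. The map is injective because the open Bruhat cell has full measure. This proves the claim.

We may now form the $L^2$ Fourier transform $\widehat{\phi}_f(y)=\int\phi_f(x)\psi(-\tr yx)\,dx$. There is a positive character $\beta$ of $G_{k-1}$ such that
\[
\widehat{\phi}_{u(x)f}(y)=\psi(\tr yx)\widehat{\phi}_f(y),\qquad
\widehat{\phi}_{gf}(y)=\beta(g)\,g\cdot\widehat{\phi}_f(yg)\quad(g\in G_{k-1}).
\]
Put
\[
Tf(u(x)g)=\psi(\tr y_0x)\beta(g)\,g\cdot\widehat{\phi}_f(y_0g).
\]
The map $g\mapsto y_0g$ is a submersion onto a set of full measure. Hence $T$ is a continuous injection of $\cH$ into $L^2_{\mathrm{loc}}(Q_k,\cH')$, and it intertwines the action of $Q_k$ with right translation. By the Sobolev lemma, $T$ maps $\cH^{\infty}$ continuously into $C^{\infty}(Q_k,\cH')$. Moreover
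\[
Tf(u(x)q'q)=\psi(\tr y_0x)\beta(q')\,q'\cdot Tf(q),\qquad q'\in Q_{k-1},\ q\in Q_k.
\]
Thus $f\mapsto Tf(1)$ is a continuous map $\cH^{\infty}\to\cH'^{\infty}$, and $\lambda(f)=\lambda'(Tf(1))$ is $(V,\psi)$-equivariant. If $\lambda(qf)=0$ for all $q$, then $\lambda'(q'\cdot Tf(q))=0$ for all $q'$ and $q$. By induction $Tf=0$, so $f=0$.
\end{proof}

\begin{corollary}\label{cor:Sigma}
For every $\chi$, the representation $\Sigma(\chi)$ is separated and of type $(k,c)$.
\end{corollary}
\begin{proof}
Order $\chi$ to be dominant. An irreducible subrepresentation of $I(\chi)$ is separated, so it is not small by (A2). Hence it is $\Sigma(\chi)$, and $\Wh(\Sigma(\chi))\neq0$. Passing to contragredients, we see that $\Sigma(\chi)$ is a quotient of $I(\chi)$ when $\chi^{-1}$ is dominant. Thus $\dim\Wh(\Sigma(\chi))\leq1$ by (A3). The vanishing condition follows from (A2).
\end{proof}

\subsection{Tensor products}
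In the continuous dual of $\pi$, the space $\Wh(\pi)$ is the eigenspace of $\mathfrak v$ for the character $\theta=-d\psi$. Let $N(\pi)$ be the generalized eigenspace. Since $\mathfrak v$ acts nilpotently on $\fg_k$ and on $E$, the space $N(\pi)$ is a $\fg_k$-module, and
\begin{equation}\label{eq:N}
\Wh(\pi)\otimes E^*\subset N(\pi\otimes E).
\end{equation}
The next lemma is a version for $Q_k$ of results of Kostant, Lynch and Skryabin. Euler operators were used in this way by Wallach \cite{W1}.

\begin{lemma}\label{lem:euler}
$N(\pi)=U(\fq_k)\Wh(\pi)$.
\end{lemma}
\begin{proof}
Let $N$ be any $\fq_k$-module which equals its generalized $\theta$-eigenspace. We show by induction on $k$ that $N$ is generated by $\theta$-eigenvectors. This is trivial for $k=1$.

Let $Y_i$ be a basis of the complexified Lie algebra of $\{u(x)\}$, and put $z_i=Y_i-\theta(Y_i)$. These elements commute. Since the orbit of $y_0$ is open, there are $X_i\in\fg_{k-1}$ with $\theta([Y_l,X_i])=\delta_{il}$. Then $[z_l,X_i]-\delta_{il}$ is a linear combination of the $z$'s. Let $N_j\subset N$ be the subspace killed by all monomials of degree $j+1$ in the $z$'s, so that $N=\bigcup_jN_j$. For $v\in N_j$ and a monomial $z^{\alpha}$ of degree $j\geq1$,
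\[
z^{\alpha}\sum_iX_iz_iv=\sum_i[z^{\alpha},X_i]z_iv=jz^{\alpha}v.
\]
Hence $jv-\sum_iX_iz_iv\in N_{j-1}$. Also $z_iv\in N_{j-1}$, so $N=U(\fg_{k-1})N_0$. Now $N_0$ is a $\fq_{k-1}$-module, and the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{lem:tensor}
If $\pi$ is separated, then so is $\pi\otimes E$.
\end{lemma}
\begin{proof}
Suppose that $\mu(q\xi)=0$ for all $\mu\in\Wh(\pi\otimes E)$ and $q\in Q_k$. Differentiating in $q$ and using Lemma~\ref{lem:euler}, we obtain the same for all $\mu\in N(\pi\otimes E)$. Write $\xi=\sum_j\xi_j\otimes v_j$, where the $v_j$ form a basis of $E$. By \eqref{eq:N}, $\sum_j\lambda(q\xi_j)\,qv_j=0$ for all $\lambda\in\Wh(\pi)$ and all $q$. Hence $\lambda(q\xi_j)=0$ for each $j$, and $\xi=0$.
\end{proof}

\section{Representations with a unique $(k,c)$ functional}

\subsection{The annihilator}
Put $\cU=U(\gl_n(\C))$, and let $\cO\subset\gl_n(\C)$ be the nilpotent orbit of type $(k^m)$. Regard $\Omega=\sum_{i,j}e_{ij}\otimes e_{ji}\in\cU\otimes\mathrm{End}(\C^n)$ as a matrix over $\cU$. For a multiset $a=\{a_1,\ldots,a_k\}$ of complex numbers, let $\cJ_a\subset\cU$ be the two-sided ideal generated by the entries of
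\begin{equation}\label{eq:poly}
\prod_{i=1}^k\Big(\Omega-a_i-\frac{m-n}{2}\Big).
\end{equation}
Let $[a]$ be the multiset $\{a_i+(m+1)/2-j:1\leq i\leq k,\ 1\leq j\leq m\}$. It determines $a$.

Write $\chi_i(x)=x^{a_i}$ for $x>0$ if $F=\R$, and $\chi_i(z)=z^{a_i}\bar z^{b_i}$ if $F=\C$. We refer to the multiset $a$, or to the pair of multisets $(a,b)$, as the \emph{differential} of $\chi$. When $F=\C$, the next two statements apply to each of the two factors of $\fg_k$.

For ideals of this kind see \cite{Osh}. The two statements are closely related to the description of the one dimensional modules over finite $W$-algebras of type $A$ (see \cite{Bru}), but we prove them directly.

\begin{lemma}\label{lem:ideal}
The representation $I(\chi)$ is annihilated by $\cJ_a$. There is exactly one primitive ideal $\cI_a\supset\cJ_a$ with associated variety $\overline{\cO}$, and its infinitesimal character is $[a]$.
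\end{lemma}
\begin{proof}
The standard representation $\C^n$ has a $P$-stable filtration whose quotients $E_1,\ldots,E_k$ are the standard representations of the $k$ factors of $M$. So $I(\chi)\otimes\C^n$ is filtered by the representations $\Ind_P^{G_k}(\chi\otimes E_i)$. The infinitesimal character of $I(\chi)$ is $[a]$, and that of the $i$-th piece is obtained by adding $1$ to the entry $a_i+(m-1)/2$. Now $2\Omega$ is the Casimir operator of the tensor product minus those of the two factors. Thus $\Omega$ acts on the $i$-th piece by $(2a_i+m-n)/2$, and \eqref{eq:poly} vanishes on $I(\chi)\otimes\C^n$. Applying this to $\GL_n(\R)$, we see that $\Ann\Sigma(\chi)$ has the properties required of $\cI_a$.

For uniqueness, note that $\mathrm{gr}\,\cJ_a$ contains the entries of the map $x\mapsto x^k$ on $\gl_n(\C)$, whose zero set is $\overline{\cO}$. The differential of this map at $x$ is $y\mapsto\sum_ix^iyx^{k-1-i}$. If $x$ is a single Jordan block of size $k$, this is multiplication by $\sum_is^it^{k-1-i}$ on $\C[s,t]/(s^k,t^k)$, which has rank $k$. At a point of $\cO$ the rank is therefore $km^2$, the codimension of $\cO$. So the scheme $x^k=0$ is reduced along $\cO$, and $\cU/\cJ_a$ has multiplicity at most $1$ along $\cO$.

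Suppose that $\cI\neq\cI'$ are primitive, contain $\cJ_a$, and have variety $\overline{\cO}$. Since they are prime, $\cU/(\cI+\cI')$ has smaller Gelfand--Kirillov dimension. By additivity, $\cU/(\cI\cap\cI')$ has multiplicity at least $2$ along $\cO$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $\pi$ be irreducible with $\dim\Wh(\pi)=1$. Then $\pi$ is large and is annihilated by $\cJ_a$ for some $a$.
\end{proposition}
\begin{proof}
Let $\lambda$ span $\Wh(\pi)$. By left exactness, $\Wh(\pi\otimes\C^n)$ has a filtration whose quotients embed in the spaces $\Wh(\pi)\otimes E_i^*$. Each of these spaces is irreducible under $(A^*)^{\triangle}$. So $\Wh(\pi\otimes\C^n)$ is a finite dimensional $(A^*)^{\triangle}$-module of length at most $k$.

The operator $\Omega$ on $\pi\otimes\C^n$ commutes with $G_k$, so it induces an endomorphism of this module. An endomorphism of a finite dimensional module of length at most $k$ is killed by a monic polynomial $p$ of degree $k$. By Lemma~\ref{lem:euler}, the transpose of $p(\Omega)$ then kills all of $N(\pi\otimes\C^n)$. By \eqref{eq:N}, $\lambda\circ u_{ij}=0$ for every entry $u_{ij}$ of $p(\Omega)$.

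The span of the $u_{ij}$ is stable under the adjoint action. Hence $\sum_{i,j}u_{ij}\pi$ is a $G_k$-stable subspace of $\ker\lambda$, and it is zero because $\pi$ is irreducible. So some $\cJ_a$ annihilates $\pi$. In particular $x^k=0$ on $\cV(\pi)$, and $\pi$ is large or small. It is large by (A2).
\end{proof}

\subsection{From the annihilator to the representation}
We use three further known results.
\begin{enumerate}
\item[(B1)] An irreducible representation of the real group $\GL_n(\C)$ is determined by its annihilator. Equivalently, a simple Harish-Chandra $\cU$-bimodule whose adjoint action integrates to $\GL_n(\C)$ is determined by its left and right annihilators. These are primitive ideals with the same associated variety.
\item[(B2)] Let $F=\R$ and let $\pi_1,\pi_2$ be irreducible. If no entry of the infinitesimal character of $\pi_1$ is congruent modulo $\Z$ to one of $\pi_2$, then $\pi_1\times\pi_2$ is irreducible.
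\item[(B3)] Let $F=\R$. A large representation with the infinitesimal character of $I(1,\ldots,1)$ is isomorphic to $I(\epsilon_1,\ldots,\epsilon_k)$ for some $\epsilon_i\in\{1,\mathrm{sgn}\}$.
\end{enumerate}
Fact (B1) follows from Joseph's classification of primitive ideals in type $A$. For fixed infinitesimal characters the simple bimodules are indexed by certain elements of a product of symmetric groups, and the two annihilators record the two Robinson--Schensted tableaux of such an element (see \cite[Chapters 5--7]{Jan}). Fact (B2) goes back to Speh and Vogan; see \cite{GI}. Fact (B3) is the classification of the special unipotent representations attached to the dual orbit $(m^k)$ (\cite{V}, see also \cite{BMSZ}).

For irreducible $\pi$ and $\pi'$, write $\pi'\preceq\pi$ if $\pi'$ is a constituent of $\pi\otimes E$ for some $E$. This relation is transitive. If $F=\R$, then
\begin{equation}\label{eq:shift}
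\Sigma(\chi_1x^{n_1},\ldots,\chi_kx^{n_k})\preceq\Sigma(\chi)\qquad\text{for all }n_i\in\Z.
\end{equation}
To see this, choose $E$ whose restriction to $M$ contains $\otimes_i\det^{n_i}$. Then $I(\chi_1x^{n_1},\ldots,\chi_kx^{n_k})$ is a subquotient of $I(\chi)\otimes E$, and by (A1) its large constituent occurs in $\Sigma(\chi)\otimes E$.

\begin{lemma}\label{lem:cell}
Let $F=\R$. If $\pi'\preceq\pi$ and $\Ann\pi'=\Ann\pi$, then $\pi'\cong\pi$.
\end{lemma}
\begin{proof}
We work with $(\fg_k,K)$-modules. Put $\cI=\Ann\pi$. Then $E\otimes\pi=B\otimes_{\cU}\pi$, where $B=E\otimes\cU/\cI$ is a Harish-Chandra bimodule of finite length. Its adjoint action integrates to $\GL_n(\C)$, and $K$ acts diagonally on $B\otimes_{\cU}\pi$. By right exactness, $\pi'$ is a constituent of $B_1\otimes_{\cU}\pi$ for a simple subquotient $B_1$ of $B$.

The left annihilator of $B_1$ kills $\pi'$, so it is contained in $\cI$. The right annihilator contains $\cI$. All three ideals are primitive, and the outer two have the same associated variety, so they coincide.

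Let $\cJ/\cI$ be a simple sub-bimodule of $\cU/\cI$. Since $\cI$ is prime, both of its annihilators equal $\cI$. By (B1), $B_1\cong\cJ/\cI$, and this isomorphism respects the action of the connected group $\GL_n(\C)$. The kernel of the multiplication map $\cJ/\cI\otimes_{\cU}\pi\to\pi$ is killed by $\cJ$, because
\[
u\sum_iu_i\otimes\xi_i=u\otimes\sum_iu_i\xi_i,\qquad u,u_i\in\cJ.
\]
As $\cJ$ does not kill $\pi'$, we conclude that $\pi'$ is a constituent of the image. Thus $\pi'\cong\pi$.
\end{proof}

For $F=\R$ put $\chi_i^{\circ}=\chi_ix^{-\lfloor\Real a_i\rfloor}$. The differential $a^{\circ}$ of $\chi^{\circ}$ has real parts in $[0,1)$. Hence $I(\chi^{\circ})$ is irreducible by (U), and distinct entries of $a^{\circ}$ are incongruent modulo $\Z$.

\begin{proposition}\label{prop:converse}
Let $\pi$ be a large representation which is annihilated by some $\cJ_a$ (by $\cJ_a$ and $\cJ_b$ in the two factors, if $F=\C$). Then $\pi\cong\Sigma(\chi)$ for some $\chi$.
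\end{proposition}
\begin{proof}
Let $F=\C$. By Lemma~\ref{lem:ideal} the two annihilators of $\pi$ are $\cI_a$ and $\cI_b$. Since $\pi$ is a constituent of a principal series, $[a]$ and $[b]$ agree modulo $\Z$. Hence so do $a$ and $b$, and we can number them so that $a_i-b_i\in\Z$. Put $\chi_i(z)=z^{a_i}\bar z^{b_i}$. Then $\pi$ and $\Sigma(\chi)$ have the same annihilator, and (B1) applies.

Let $F=\R$, and choose any $\chi$ with differential $a$. Then $\Ann\pi=\cI_a=\Ann\Sigma(\chi)$. By \eqref{eq:shift}, $\Sigma(\chi^{\circ})$ is a constituent of some $\Sigma(\chi)\otimes E$. The annihilator of $\pi\otimes E$ depends only on $\Ann\pi$ and $E$, so
\[
\Ann(\pi\otimes E)=\Ann(\Sigma(\chi)\otimes E)\subset\cI_{a^{\circ}}.
\]
Since $\cI_{a^{\circ}}$ is prime, it contains the annihilator of a constituent $\pi^{\circ}$ of $\pi\otimes E$. This constituent has infinitesimal character $[a^{\circ}]$, and by (A1) it is large.

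Let $s$ run over the distinct entries of $a^{\circ}$, and let $k_s$ be the multiplicity of $s$. The representation $\pi^{\circ}$ is a constituent of a product of irreducible representations of $D^*$, each of which has its infinitesimal character in a single coset of $\Z$. Grouping them by cosets and applying (B2), we find that $\pi^{\circ}$ is a product of irreducible representations $\pi_s$ of $G_{k_s}$ with infinitesimal characters $[\{s,\ldots,s\}]$.

By (A1) the partitions of the $\pi_s$ add up to $(k^m)$. Non-increasing sequences with a constant sum are constant, so the partition of $\pi_s$ is $(k_s^m)$. Thus (B3) applies to $\nu^{-s}\pi_s$. It follows that $\pi^{\circ}\cong I(\chi')=\Sigma(\chi')$ for some $\chi'$ with differential $a^{\circ}$.

Multiply the $\chi_i'$ by integral powers of $x$ to obtain $\chi''$ with differential $a$. By \eqref{eq:shift}, $\Sigma(\chi'')\preceq\pi^{\circ}\preceq\pi$, and $\Ann\Sigma(\chi'')=\cI_a$. Lemma~\ref{lem:cell} gives $\pi\cong\Sigma(\chi'')$.
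\end{proof}

\begin{proposition}\label{prop:fibers}
If $D=\C$ or $\HH$, then $\Sigma(\chi)\cong\Sigma(\chi')$ if and only if $\chi$ and $\chi'$ have the same differential. If $D=\R$, then $\Sigma(\chi)\cong\Sigma(\chi')$ if and only if they have the same differential and $\chi'^{\circ}$ is a permutation of $\chi^{\circ}$.
\end{proposition}
\begin{proof}
The infinitesimal character of $\Sigma(\chi)$ determines the differential. The converse holds for $D=\C$ by Lemma~\ref{lem:ideal} and (B1), and for $D=\HH$ because the reduced norm is positive.

Let $D=\R$ and assume that the differentials agree. By \eqref{eq:shift} we have $\Sigma(\chi)\preceq I(\chi^{\circ})\preceq\Sigma(\chi)$, and likewise for $\chi'$. Lemmas~\ref{lem:ideal} and \ref{lem:cell} then show that $\Sigma(\chi)\cong\Sigma(\chi')$ if and only if $I(\chi^{\circ})\cong I(\chi'^{\circ})$. The Langlands parameter of the irreducible representation $I(\chi^{\circ})$ is the sum of the characters $\chi_i^{\circ}\nu^{(c+1)/2-j}$, $1\leq j\leq c$. It determines $\chi^{\circ}$ up to permutation.
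\end{proof}

\section{Proofs of the main results}

\subsection{Theorem~\ref{thm:main} over archimedean fields}
If $\delta$ is a character, then $\rho_c(\delta)=\delta\circ\det$. The remaining case is the following.

\begin{lemma}\label{lem:speh}
Let $\delta$ be a unitary square-integrable quotient of a principal series $\chi_1\times\chi_2$ of $\GL_2(\R)$. Then $\rho_c(\delta)\cong\Sigma(\chi_1,\chi_2)$.
\end{lemma}
\begin{proof}
For $D=\R$, the representation $\rho_c(\delta)$ is a quotient of $I(\chi_1,\chi_2)$ and is of type $(2,c)$ (\cite{SS}; \cite[Theorem~4 and Lemma~7]{CFGK}). So it is the large constituent.

Let $D=\HH$. We use the description of the transfer in \cite[\S\S~1, 12, 13]{BR}. If $\delta$ corresponds to a character of $\HH^*$, then $\rho_c(\delta)\cong I(\chi_1,\chi_2)$ and we are done. Otherwise $\rho_c(\delta)$ is cohomologically induced from a character of $\GL_m(\C)$. It is therefore killed by the annihilator of a scalar generalized Verma module for a parabolic subalgebra with Levi factor $\gl_m\oplus\gl_m$. The computation in Lemma~\ref{lem:ideal} applies to this module as well. So $\rho_c(\delta)$ is killed by some $\cJ_a$, and it is large or small.

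To exclude the second case, consider the characters at $\exp(tX)$, for regular $X$, as $t\to0^+$. Here $\dim\cO=2m^2$, so by \cite{BV} the character of a small representation is $o(t^{-m^2})$. By the real case, the characters of the Speh representation and of $I(\chi_1,\chi_2)$ on $\GL_{2m}(\R)$ differ by $o(t^{-m^2})$. The Jacquet--Langlands character identity gives the same, up to sign, for $\rho_c(\delta)$ and $I(\chi_1,\chi_2)$ on $G_2$. But the formula for an induced character shows that the character of $I(\chi_1,\chi_2)$ has exact order $t^{-m^2}$ for regular $X\in\Lie M$. Hence $\rho_c(\delta)$ is large.

By Proposition~\ref{prop:converse}, $\rho_c(\delta)\cong\Sigma(\chi')$ for some $\chi'$. The transfer preserves infinitesimal characters, so $\chi'$ and $(\chi_1,\chi_2)$ have the same differential. Now apply Proposition~\ref{prop:fibers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for archimedean $F$]
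(1) Each $\nu^{s_i}\delta_i$ is a quotient of a principal series of $\GL_1(F)$ or $\GL_2(\R)$. Let $\chi$ be the $k$-tuple of all the inducing characters. By Lemma~\ref{lem:speh}, $\rho_c(\tau)$ is a subquotient of $I(\chi)$, and by (A1) it has a large constituent. Thus $\Sigma(\chi)$ occurs once in $\rho_c(\tau)$, and all other constituents are small. By (A2) and Corollary~\ref{cor:Sigma}, $\rho_c(\tau)$ satisfies the vanishing condition and $\dim\Wh(\rho_c(\tau))\leq1$.

We show that $\rho_c(\tau)$ is separated by tensoring with a finite dimensional representation, a device familiar from \cite{Kos}. Let $\eta=\det$ if $F=\R$ and $\eta=\det\cdot\overline{\det}$ if $F=\C$. Put $n_i=\lfloor s_i\rfloor$ and
\[
\rho^{\circ}=\eta^{-n_1}\nu^{s_1}\rho_c(\delta_1)\times\ldots\times\eta^{-n_t}\nu^{s_t}\rho_c(\delta_t).
\]
After we absorb sign characters into the $\delta_i$, this is a product of the form \eqref{eq:rho}, up to order, with exponents in $[0,1)$. By (U) it is irreducible. By the previous paragraph it is therefore of the form $\Sigma(\chi')$, and so it is separated.

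Since $n_1\geq\ldots\geq n_t$, there is an irreducible $E$ on whose highest weight line the inducing parabolic subgroup acts by $\otimes_i\eta^{n_i}$. Inducing the inclusion of this line gives
\[
\rho_c(\tau)\hookrightarrow\rho^{\circ}\otimes E.
\]
By Lemma~\ref{lem:tensor}, $\rho_c(\tau)$ is separated. Hence it is of type $(k,c)$ and is isomorphic to its model. No irreducible subrepresentation of it can be small, so there is exactly one, and
\begin{equation}\label{eq:socle}
\Sigma_c(\tau)\cong\Sigma(\chi).
\end{equation}

(2) and (3). For any $\chi$, let $\tau(\chi)$ be the generic constituent of the principal series $\chi_1\times\ldots\times\chi_k$ of $\GL_k(F)$. This is $\Sigma(\chi)$ for the algebra $A=F$. If $\tau$ is generic, then the tuple in \eqref{eq:socle} satisfies $\tau\cong\tau(\chi)$.

The criteria of Proposition~\ref{prop:fibers} do not involve $c$. So $\tau(\chi)\cong\tau(\chi')$ implies $\Sigma(\chi)\cong\Sigma(\chi')$, and the converse holds if $D=F$. It follows that $\Sigma(\chi)\cong\Sigma_c(\tau(\chi))$ for every $\chi$. This proves (3) for $D=F$. It also proves (3) for $D=\HH$, since the differential of $\chi$ is the infinitesimal character of $\tau(\chi)$. Finally, (a) implies (c) by Propositions~\ref{prop:poly} and \ref{prop:converse}, (c) implies (b) by part (1), and (b) implies (a) by definition.
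\end{proof}

\subsection{The Kirillov model}
For $c=1$ and $D=F$, the second assertion of Theorem~\ref{thm:kirillov} is due to Jacquet and Kemarsky \cite{Jac,Kem}.

\begin{proof}[Proof of Theorem~\ref{thm:kirillov}]
We have shown that $\rho_c(\tau)$ is separated, which is the first assertion. Put $\pi=\Sigma_c(\tau)=\Sigma(\chi)$ and $\mathcal S_k=C_c^{\infty}(V\backslash Q_k,\psi)$. The contragredient $\widetilde{\pi}=\Sigma(\chi^{-1})$ has a unique $(k,c)$ functional $\widetilde{\lambda}$ with respect to $\psi^{-1}$. For $\phi\in\mathcal S_k$ define a functional on $\widetilde{\pi}$ by
\[
\ell_{\phi}(\widetilde{\xi})=\int_{V\backslash Q_k}\phi(q)\widetilde{\lambda}(q\widetilde{\xi})\,dq,
\]
where $dq$ is right invariant. The map $\phi\mapsto\ell_{\phi}$ is nonzero and $Q_k$-equivariant.

Let $X_j$ be a basis of $\fg_k$. By Lemma~\ref{lem:euler}, $\widetilde{\lambda}\circ X_j=\widetilde{\lambda}\circ u_j$ for some $u_j\in U(\fq_k)$. For $X\in\fg_k$ write $\mathrm{Ad}(q)X=\sum_jc_j(q)X_j$. Then $\widetilde{\lambda}(qX\widetilde{\xi})=\sum_jc_j(q)\widetilde{\lambda}(u_jq\widetilde{\xi})$. Lift $\phi$ to a test function on $Q_k$ and integrate by parts. This gives $\ell_{\phi}\circ X=\ell_{\phi'}$, where a lift of $\phi'$ is obtained from that of $\phi$ by a differential operator.

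Choose a Hilbert globalization of $\widetilde{\pi}$ on which $\widetilde{\lambda}$ is continuous; a Sobolev completion of high order will do. Then $\ell_{\phi}$ and all its derivatives lie in the dual Hilbert space and depend continuously on $\phi$. By the Casselman--Wallach theorem, the smooth vectors of this dual form $\pi$. Hence $\phi\mapsto\ell_{\phi}$ is a continuous map $\mathcal S_k\to\pi$. Since $\pi$ is separated, $\mu(\phi)=W_{\ell_{\phi}}(1)$ is a nonzero continuous $(V,\psi)$-equivariant functional on $\mathcal S_k$.

We claim that any such functional is a multiple of $\phi\mapsto\phi(1)$. This is clear for $k=1$. For $k>1$ view $\phi$ as a function on $G_{k-1}$. The element $u(x)$ multiplies $\phi(g)$ by $\psi(\tr y_0gx)$. Differentiating in $x$, we see that $\mu$ kills the product of any $\phi$ with a real coordinate of $y_0g-y_0$. Since $g\mapsto y_0g$ is a submersion, these products span the functions which vanish on $Q_{k-1}$. So $\mu$ factors through $\mathcal S_{k-1}$, and the claim follows by induction.

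Thus $\mu(\phi)=C\phi(1)$ with $C\neq0$, and by equivariance $W_{\ell_{\phi}}|_{Q_k}=C\phi$.
\end{proof}

\subsection{Theorem~\ref{thm:main} over $p$-adic fields}\label{sec:padic}
Now $D=F$ is $p$-adic. For supercuspidal $\varrho$, the representation $\rho_c(\varrho)$ is attached by Zelevinsky \cite{Z} to the segment of length $c$ centered at $\varrho$. For a multiset $S$ of supercuspidal representations, let $\zeta(S)$ be the product of the $\rho_c(\varrho)$, $\varrho\in S$, in order of decreasing exponents. It has a unique irreducible subrepresentation $Z(S)$. We use the following known results.
\begin{enumerate}
\item[(P1)] The wave-front set of an irreducible representation of $\GL_{kc}(F)$ is the closure of a single orbit, whose generalized Whittaker functional is unique. This orbit is $(k^c)$ exactly for the representations $Z(S)$ (\cite{Z}, \cite[II.2]{MW}; see also \cite{LM}).
\item[(P2)] If $\delta$ is essentially square-integrable with supercuspidal support $S$, then $\rho_c(\delta)=Z(S)$ (\cite{T1}).
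\item[(P3)] The product $\rho_c(\delta)\times\rho_c(\delta')$ is irreducible if the supports of $\delta$ and $\delta'$ are nested, or lie on different lines $\{\nu^j\varrho:j\in\Z\}$. This is a special case of the criterion of \cite{T2}.
\end{enumerate}

\begin{lemma}\label{lem:embed}
If $\tau$ has supercuspidal support $S$, then $\rho_c(\tau)$ embeds in $\zeta(S)$.
\end{lemma}
\begin{proof}
By (P3) we may assume that $S$ lies on one line. Write $[x,y]$ for $Z(\{\nu^x\varrho,\ldots,\nu^y\varrho\})$. Then $\rho_c(\tau)=[x_1,y_1]\times\ldots\times[x_t,y_t]$, where
\begin{equation}\label{eq:order}
x_i\geq x_j\quad\text{or}\quad y_i\geq y_j\qquad\text{whenever }i<j.
\end{equation}
We prove the assertion for all products which satisfy \eqref{eq:order}, by induction on the size of $S$.

Choose $i$ with $y_i$ maximal, and among these with $x_i$ maximal. By \eqref{eq:order}, the $i$-th interval and any earlier one are nested. So by (P3) we may move the $i$-th factor to the front, and \eqref{eq:order} is preserved. Now $[x_i,y_i]$ embeds in $[y_i,y_i]\times[x_i,y_i-1]$, because the latter is a subrepresentation of $\zeta(\{\nu^{x_i}\varrho,\ldots,\nu^{y_i}\varrho\})$. Replace the first factor by $[x_i,y_i-1]$, or delete it if $x_i=y_i$. By the choice of $i$, \eqref{eq:order} still holds, and the induction hypothesis applies.
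\end{proof}

\begin{lemma}\label{lem:raise}
If $c\geq2$ and $\dim\Wh(\pi)=1$, then $\pi$ has no generalized Whittaker functional attached to $\sigma=(k+1,k^{c-2},k-1)$.
\end{lemma}
\begin{proof}
We use root exchange. Put
\[
h=\diag((k-1)I_c,(k-3)I_c,\ldots,(1-k)I_c),\qquad z=\diag(1,0,\ldots,0,-1)^{\triangle}.
\]
Let $\fg_{i,j}\subset\Mat_{kc}(F)$ be the space on which $\mathrm{ad}\,h$ and $\mathrm{ad}\,z$ act by $i$ and $j$. Let $f$ be the sum of $e_{c1}^{\triangle}$ and the matrix with blocks $I_c$ just below the diagonal. By the Clebsch--Gordan formula $f$ has type $\sigma$, with neutral element $h+z$. Put $\psi_f(\exp Y)=\psi(\tr fY)$ and
\[
\mathfrak x=Fe_{1c}^{\triangle},\qquad
\mathfrak h=\fg_{0,2}+\Lie V,\qquad
\mathfrak c=\mathfrak x+\sum_{j\geq-1}\fg_{2,j}+\sum_{i\geq4}\sum_j\fg_{i,j}.
\]
All summands of $\mathfrak c$ have weight at least $2$ for $h+z$, except for $\fg_{2,-1}$. That summand has weight $1$ and is isotropic for the form $\tr(f[\cdot,\cdot])$. So $\mathfrak c$ lies in a maximal isotropic subalgebra defining the model for $\sigma$ (see \cite[\S~2]{GGS}). If $\pi$ has this model, then the twisted Jacquet module $J$ of $\pi$ with respect to $(\exp\mathfrak c,\psi_f)$ is nonzero.

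We have $[\mathfrak h,\mathfrak h]\subset\mathfrak c$. On $\mathfrak h$ the form only pairs $\fg_{0,2}\cong F^k$ with $\fg_{2,-2}\cong F^{k-1}$, by $\sum_i(x_i-x_{i+1})y_i$. So its radical is $\mathfrak c$, and $\fg_{2,-2}$ is Lagrangian in $\mathfrak h/\mathfrak c$. By the Stone--von Neumann theorem, $J$ has nonzero coinvariants under $\exp\fg_{2,-2}$. We obtain a nonzero element of $\Wh(\pi)$ on which $\exp\mathfrak x$ acts by a nontrivial character. This is impossible, since $\exp\mathfrak x\subset\SL_c(F)^{\triangle}$ and $\dim\Wh(\pi)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p$-adic $F$]
The representation $\rho_c(\tau)$ is of type $(k,c)$ by \cite[Proposition~2 and Theorem~4]{CFGK}. By Lemma~\ref{lem:embed} its only irreducible subrepresentation is $Z(S)$, which is of type $(k,c)$ by (P1). Since $\Wh$ is exact, the $(k,c)$ functional does not vanish on $Z(S)$. This proves (1).

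Irreducible generic representations correspond bijectively to their supercuspidal supports, and $Z(S)$ determines $S$ (\cite{Z}). Together with (P1), this gives (3) and the equivalence of (b) and (c).

It remains to show that (a) implies (b). Let $\mu$ be the maximal orbit of $\pi$. By \cite[Theorem~E]{GGS}, $\pi$ has a generalized Whittaker functional exactly for the partitions dominated by $\mu$. Hence $\mu\geq(k^c)$. The function $j\mapsto\mu_1+\ldots+\mu_j-jk$ on $\{0,\ldots,c\}$ is concave and vanishes at both ends. If $\mu\neq(k^c)$, it is therefore positive for all $0<j<c$. This means that $c\geq2$ and $\mu\geq(k+1,k^{c-2},k-1)$, contrary to Lemma~\ref{lem:raise}.
\end{proof}

\begin{thebibliography}{CFGK19}
\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch and S. Sahi, \emph{Derivatives for smooth representations of $GL(n,\R)$ and $GL(n,\C)$}, Israel J. Math. \textbf{206} (2015).
\bibitem[BR]{BR} A. I. Badulescu and D. Renard, \emph{Unitary dual of $GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. \textbf{146} (2010).
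\bibitem[Bar]{Bar} D. Barbasch, \emph{Orbital integrals of nilpotent orbits}, Proc. Sympos. Pure Math. \textbf{68} (2000).
\bibitem[BMSZ]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{Special unipotent representations of simple linear Lie groups of type A}, arXiv:2304.04495.
\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{The local structure of characters}, J. Funct. Anal. \textbf{37} (1980).
\bibitem[Bru]{Bru} J. Brundan, \emph{M{\oe}glin's theorem and Goldie rank polynomials in Cartan type A}, Compos. Math. \textbf{147} (2011).
\bibitem[Cai]{Cai} Y. Cai, \emph{Quaternionic Speh representations}, arXiv:2112.06208.
\bibitem[CFGK19]{CFGK19} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019).
\bibitem[CFGK21]{CFGK} Y. Cai, S. Friedberg, D. Gourevitch and E. Kaplan, \emph{The generalized doubling method: $(k,c)$ models}, arXiv:2109.11309.
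\bibitem[GI]{GI} W. T. Gan and A. Ichino, \emph{On the irreducibility of some induced representations of real reductive Lie groups}, Tunis. J. Math. \textbf{1} (2019).
\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017).
\bibitem[Jac]{Jac} H. Jacquet, \emph{Distinction by the quasi-split unitary group}, Israel J. Math. \textbf{178} (2010).
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. \textbf{109} (1983).
\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.
\bibitem[Kem]{Kem} A. Kemarsky, \emph{A note on the Kirillov model for representations of $GL_n(\C)$}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015).
\bibitem[Kos]{Kos} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978).
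\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos. Math. \textbf{156} (2020).
\bibitem[Mat]{Mat} H. Matumoto, \emph{Whittaker vectors and associated varieties}, Invent. Math. \textbf{89} (1987).
\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987).
\bibitem[Osh]{Osh} T. Oshima, \emph{Annihilators of generalized Verma modules of the scalar type for classical Lie algebras}, in Harmonic Analysis, Group Representations, Automorphic Forms and Invariant Theory, World Scientific, 2007.
\bibitem[SS]{SS} S. Sahi and E. Stein, \emph{Analysis in matrix space and Speh's representations}, Invent. Math. \textbf{101} (1990).
\bibitem[SV]{SV} W. Schmid and K. Vilonen, \emph{Characteristic cycles and wave front cycles of representations of reductive Lie groups}, Ann. of Math. \textbf{151} (2000).
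\bibitem[T1]{T1} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).
\bibitem[T2]{T2} M. Tadi\'c, \emph{Irreducibility criterion for representations induced by essentially unitary ones (case of non-archimedean $GL(n,\mathcal A)$)}, Glas. Mat. \textbf{49} (2014).
\bibitem[V]{V} D. Vogan, \emph{The unitary dual of $GL(n)$ over an archimedean field}, Invent. Math. \textbf{83} (1986).
\bibitem[W1]{W1} N. Wallach, \emph{Lie algebra cohomology and holomorphic continuation of generalized Jacquet integrals}, Adv. Stud. Pure Math. \textbf{14} (1988).
\bibitem[W2]{W2} N. Wallach, \emph{Holomorphic continuation of generalized Jacquet integrals for degenerate principal series}, Represent. Theory \textbf{10} (2006).
\bibitem[Z]{Z} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980).
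\end{thebibliography}
\end{document}
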